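\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\vtb}{v_{\mathrm{TB}}}
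\newcommand{\lr}{\trianglelefteq}

\title{Monotonicity in the offspring law for the speed of\\ biased random walks on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walk with bias $\rho$ towards the root attaches a random number of leaves, with law $\nu$, to each vertex it discovers. This is the biased random walk on a Galton--Watson tree. We prove that, for trees without leaves and for every bias, its speed increases with $\nu$ in the stochastic order. This answers a question of Ben Arous, Fribergh and Sidoravicius. When the tree may have leaves there is a sharp threshold: monotonicity holds for all offspring laws if and only if $\rho\geq 1$.

The proof starts from A\"id\'ekon's formula for the speed. It uses the symmetry and total positivity of a matrix attached to the local times of the walk.

We deduce that the speed on percolation clusters of a regular tree increases with the percolation parameter, for every bias. We also show that monotonicity fails, for every $\rho<1$, for the Tree Builder Random Walk, which attaches leaves at every step.
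\end{abstract}

\noindent\textbf{AMS Classification 2020:} Primary 60K37; 60J80. Secondary 60K35; 60E15

\section{Introduction}

The Tree Builder Random Walk (TBRW) \cite{FIORR,IRVZ} attaches a random number of leaves, with law $\nu$, to its current position before each step. Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS} gave this walk a bias $\rho$ towards the root and proved that it has positive speed exactly when $\rho<1+2\bar\nu$, where $\bar\nu$ is the mean of $\nu$. They also showed, by a coupling, that attaching more leaves can only make the walk more transient. Does it make the walk faster? The coupling does not say, because the additional leaves also cause additional excursions, and these take time.

The question is older for the walk that attaches leaves only at its \emph{first} visit to each vertex. This walk explores a Galton--Watson tree, and it is the classical biased random walk of Lyons, Pemantle and Peres \cite{LPP96}. The main purpose of this paper is to answer the question for that walk.

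\medskip

Fix $\rho>0$ and a law $\nu$ on $\N=\{0,1,\ldots\}$ with mean $\bar\nu\in(1,\infty)$. Let $f$ be its generating function, let $\T$ be a Galton--Watson tree with offspring law $\nu$ and root $o$, and let $q<1$ be the probability that $\T$ is finite. The walk starts at $S_0=o$. From a vertex $x$ with father $x^0$ and children $x^1,\ldots,x^k$, it moves according to
\[
\P(S_{n+1}=x^i\mid \T,\,S_n=x)=
\begin{cases}
\frac{\rho}{k+\rho}&\text{if } i=0,\\[2pt]
\frac{1}{k+\rho}&\text{if } 1\leq i\leq k.
\end{cases}
\]
As in \cite{BCCLS}, we put a loop at the root, so that $o^0=o$. Write $|x|$ for the height of $x$. By \cite{LPP96}, on the event that $\T$ is infinite, $|S_n|/n$ converges a.s.\ to a constant $v(\rho,\nu)$, and
\begin{equation}\label{eq:positive}
v(\rho,\nu)>0\quad\Longleftrightarrow\quad
\begin{cases}
\rho<\bar\nu&\text{if }\nu(0)=0,\\
f'(q)<\rho<\bar\nu&\text{if }\nu(0)>0.
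\end{cases}
\end{equation}

Write $\nu\prec\tilde\nu$ if $\nu([k,\infty))\leq\tilde\nu([k,\infty))$ for all $k$. Ben Arous, Fribergh and Sidoravicius \cite{BFS} asked whether, for trees without leaves, $\nu\prec\tilde\nu$ implies $v(\rho,\nu)\leq v(\rho,\tilde\nu)$. For $\rho=1$ this follows from the explicit formula of \cite{LPP95}. Mehrdad, Sen and Zhu \cite{MSZ} proved it when $\rho$ is below a threshold that depends on both laws. For trees with leaves, Chen and Zhang \cite{CZ} studied the simple random walk on percolation clusters of a Galton--Watson tree, and gave a condition on $\nu$ under which the speed increases with the percolation parameter. The dependence on $\rho$ at fixed $\nu$ is a separate problem, which we do not consider here; see \cite{BFS,LPP96,SWX}.

Our main result covers every bias and allows leaves. Let $\nu^*$ be the \emph{backbone law}, that is, the law of the number of children of $o$ with infinitely many descendants, conditioned to be positive. If $\nu(0)=0$, then $\nu^*=\nu$.

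\begin{theorem}\label{thm:main}
Let $\nu\prec\tilde\nu$ be distinct laws with means in $(1,\infty)$. The inequality
\begin{equation}\label{eq:main}
v(\rho,\nu)\leq v(\rho,\tilde\nu)
\end{equation}
holds, and is strict unless both sides vanish, in each of the following cases.
\begin{itemize}
\item $\rho\geq1$.
\item $\rho<1$ and $\nu(0)=0$ or, more generally, $\rho<1$ and $\nu^*\prec\tilde\nu^*$.
\end{itemize}
On the other hand, for every $\rho<1$ there are laws $\nu\prec\tilde\nu$ such that $v(\rho,\nu)>0=v(\rho,\tilde\nu)$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For trees without leaves, Theorem \ref{thm:main} answers the question of \cite{BFS} for every $\rho>0$, with no assumption beyond a finite mean.
\item The hardest case is $\rho>1$ with leaves. Increasing $\nu$ may then enlarge the dead ends and make the backbone thinner. This happens when $\nu$ is carried by $0$ and a large integer, and some of the mass at $0$ is moved to $1$. The theorem says that the speed increases nevertheless.
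\item The last assertion follows easily from \eqref{eq:positive}. It shows that the threshold $\rho=1$ cannot be lowered.
\end{itemize}
\end{remark}

After Bernoulli percolation with parameter $p$ on $\T$, the cluster of the root is a Galton--Watson tree. Let $\nu_p$ be its offspring law.

\begin{corollary}\label{cor:perco}
Suppose that $\rho\geq1$, or that $\rho>0$ and $\nu$ is a Dirac mass or a Poisson law. Then $p\mapsto v(\rho,\nu_p)$ is non-decreasing on $(1/\bar\nu,1]$, and strictly increasing where it is positive.
\end{corollary}

We now return to the TBRW, and write $\vtb(\rho,\nu)$ for its speed. This walk has no permanent dead ends, and its speed is positive for every $\rho\leq 1$ and every $\nu\neq\delta_0$. The example behind the last assertion of Theorem \ref{thm:main} therefore does not apply to it. Monotonicity still fails, for another reason: a very large batch of leaves prevents the walker from finding again the branches that it has started to build.

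\begin{theorem}\label{thm:tbrw}
For every $\rho<1$ and every $\delta>0$, there are finitely supported laws $\nu\prec\tilde\nu$ such that $0<\vtb(\rho,\tilde\nu)<\delta\,\vtb(\rho,\nu)$.
\end{theorem}

Our proof of Theorem \ref{thm:main} uses a formula for the speed which has no known analogue for the TBRW, and we leave the following problem open.

\begin{question}
Is $\vtb(\rho,\nu)$ monotone in $\nu$ when $\rho\geq1$? For $\rho=1$ and $\nu=\mathrm{Ber}(p)$, the speed is known to be analytic in $p\in(0,1]$ \cite{AlvesRibeiro}. Is it increasing?
\end{question}

In Section \ref{sec:tools}, we write the speed in terms of the moments of one random variable, prove an inequality for these moments (Lemma \ref{lem:moments}), and compute how the local times of the walk respond to a change of $\nu$ (Lemma \ref{lem:derivative}). Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Its two main steps are to show that the least favourable change is to give one child to a leaf (Lemma \ref{lem:worst}), and to treat that change (Lemma \ref{lem:leaf}). Theorem \ref{thm:tbrw} is proved in Section \ref{sec:tbrw}.

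\section{Escape probabilities and local times}\label{sec:tools}

\subsection{Notations}

Throughout this section, $\rho<\bar\nu$. Let $\tau_k$ be the time of the $k$-th crossing of the root loop, and set
\[
\beta:=\P(\tau_1=\infty\mid\T),\qquad \gamma:=1-\beta .
\]
We use the following standard facts; see \cite{Lyons,LP}. Almost surely, $\beta>0$ if and only if $\T$ is infinite. By Rayleigh's principle, $\beta$ is a non-decreasing function of the tree. If the root has $\xi$ children, whose subtrees have escape probabilities $\beta_1,\ldots,\beta_\xi$, then
\begin{equation}\label{eq:rec}
\beta=\frac{C}{\rho+C},\qquad\text{where } C:=\beta_1+\cdots+\beta_\xi .
\end{equation}
The value of $\beta$ depends only on the \emph{backbone} of $\T$, the set of vertices with infinitely many descendants. Given that $\T$ is infinite, the backbone is a Galton--Watson tree with offspring law $\nu^*$, and $\nu^*(1)=f'(q)$. If $\rho<1$, comparison with a half-line gives $\gamma<\rho$ a.s.\ on this event.

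We let $(\beta',\gamma')$ be an independent copy of $(\beta,\gamma)$, and we put $D:=\rho-\gamma\gamma'$. The symbol $\E^*$ denotes expectation when all the trees involved are conditioned to be infinite. A fraction with numerator zero is equal to zero. Finally, \emph{Chebyshev's inequality} will always mean
\[
\int d\mu\int F_1F_2\,d\mu\geq\int F_1\,d\mu\int F_2\,d\mu,
\]
where $\mu$ is a finite measure on the line and $F_1,F_2\geq0$ are monotone in the same direction.

\subsection{A symmetric formula for the speed}

Let $\beta_0$ be a copy of $\beta$ independent of $\T$, and set $\Sigma:=\rho-1+\beta_0+C$. A\"id\'ekon \cite[Theorem 1.1]{Aidekon} proved that, for $f'(q)<\rho<\bar\nu$,
\begin{equation}\label{eq:aidekon}
v(\rho,\nu)=\frac{\E[(\xi-\rho)\beta_0/\Sigma]}{\E[(\xi+\rho)\beta_0/\Sigma]},
\end{equation}
both expectations being finite. We use this formula in a form from which $\xi$ has disappeared.

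\begin{proposition}\label{prop:speed}
Whenever $v=v(\rho,\nu)$ is positive,
\begin{equation}\label{eq:speed}
\frac1v=1+2\,\frac{\E[\gamma\beta'/D]}{\E[\beta\beta'/D]}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\beta'=\beta_0$. By \eqref{eq:rec}, $\Sigma=D/\gamma$ and $C\gamma=\rho\beta$. Since the $\beta_i$ are exchangeable,
\[
\E[\xi\beta_0/\Sigma]=\E[C/\Sigma]=\rho\,\E[\beta/D]=\rho\,\E[\beta'/D],
\]
while $\E[\beta_0/\Sigma]=\E[\gamma\beta'/D]$. Thus \eqref{eq:aidekon} gives \eqref{eq:speed}.

The only case left is $\nu(0)=0$ and $\rho\leq\nu(1)<1$. We give a direct argument, using the invariant density found in \cite{Lin,Rousselin}. The walk escapes along a ray $(x_j)$ which, given $\T$, chooses each child with probability proportional to its escape probability. Let $\mathbf Q$ be the law $\P$ tilted by $\E[\beta_0C/\Sigma\mid\T]=\rho\,\E[\beta\beta'/D\mid\T]\in(0,1]$. For $F\geq0$, writing $\T^i$ for the subtree of the $i$-th child of the root,
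\[
\E\Big[\frac{\beta_0C}{\Sigma}\sum_{i=1}^{\xi}\frac{\beta_i}{C}F(\T^i)\Big]
=\E\Big[F(\T^1)\,\frac{\beta_1(\beta_0+\beta_2+\cdots+\beta_\xi)}{\Sigma}\Big]
=\E\Big[F(\T)\,\frac{\rho\beta\beta'}{D}\Big].
\]
Hence, under $\mathbf Q$, the law of the subtree of $x_j$ does not depend on $j$. Given $\T$, the mean number of jumps from $x^0$ to $x$ is the probability that $x$ lies on the ray, divided by the escape probability of its subtree. So the total number $U_n$ of crossings of edges between heights $0$ and $n$ has mean $n(2\E_{\mathbf Q}[1/\beta]-1)$ under $\mathbf Q$. Now $U_n/n\to1/v$ a.s. Moreover $U_n/n$ is bounded in $L^2$, because $|S|$ dominates a walk on $\mathbb Z$ that steps up with probability $1/(1+\rho)>1/2$. Therefore $1/v=2\E_{\mathbf Q}[1/\beta]-1$, which is \eqref{eq:speed}.
\end{proof}

\subsection{A moment inequality}\label{sec:moments}

Until the end of Section \ref{sec:tools}, we assume that $1<\rho<\bar\nu$ and write $r:=1/\rho$. We use the variable
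\[
z:=\frac{C}{\rho-1+C}\in[0,1),
\]
which also appears in \cite[Section 4.1]{Aidekon}. From \eqref{eq:rec}, with $z'$ the variable associated with $\beta'$,
\begin{equation}\label{eq:z}
\gamma=\frac{1-z}{1-rz},\qquad
\frac{\beta\beta'}{D}=(1-r)\frac{rzz'}{1-rzz'},\qquad
\frac{\gamma\beta'}{D}=\frac{r(1-z)z'}{1-rzz'} .
\end{equation}
Set $M_k:=\E[z^k]$ and $m_k:=\E^*[z^k]$. Thus $M_0=m_0=1$, and $M_k=(1-q)m_k$ for $k\geq1$. Expanding \eqref{eq:z} turns \eqref{eq:speed} into
\begin{equation}\label{eq:AB}
\frac1v=1+\frac{2}{1-r}\,\frac BA,\qquad
A:=\sum_{k\geq1}r^kM_k^2,\qquad B:=\sum_{k\geq1}r^kM_k(M_{k-1}-M_k).
\end{equation}
Let $A_*$ and $B_*$ be the same sums with $m_k$ in place of $M_k$. Then
\begin{equation}\label{eq:ABstar}
A=(1-q)^2A_*,\qquad B=(1-q)^2B_*+q(1-q)\,rm_1 .
\end{equation}

The recursion \eqref{eq:rec} reads as follows in the variable $z$. If one child of a vertex has value $y$, and the escape probabilities of the other children sum to $W$, then the vertex has value
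\[
\Phi_W(y):=1-(1-ry)\,\omega_W(y),\qquad\text{where }\ \omega_W(y):=\frac{\rho-1}{\rho-1+W(1-ry)} .
\]
On $[0,1]$, we have
\begin{equation}\label{eq:Phi}
\Phi_W(y)\geq ry=\Phi_0(y),\qquad \Phi_W'=r\,\omega_W^2,\qquad \omega_W\text{ is non-decreasing}.
\end{equation}

\begin{lemma}\label{lem:moments}
Let $c:=m_1/(1-m_1)$, $u_0:=c$ and $u_k:=u_{k-1}+r^{k-1}$. Then
\begin{equation}\label{eq:key}
\frac{A_*}{2c}\;\leq\;\sum_{k\geq1}\frac{r^{2k-1}m_k^2}{u_{k-1}}\;\leq\; B_* .
\end{equation}
\end{lemma}

\begin{proof}
Under $\E^*$, the root has a first child in the backbone. Hence $z=\Phi_W(z_1)$, where $z_1$ has the law of $z$ and $W$ is independent of $z_1$. We use \eqref{eq:Phi}, and then Chebyshev's inequality for the law of $z_1$ weighted by $1-rz_1$:
\[
\E^*[z^k(1-z)]\geq r^k\,\E^*\big[z_1^k(1-rz_1)\,\omega_W(z_1)\big]
\geq r^k\,\E^*[z^k(1-rz)]\,\frac{\E^*[1-z]}{\E^*[1-rz]} .
\]
The last fraction is $1/(1+(1-r)c)$. Since $(1-r)u_k=1+(1-r)c-r^k$, this inequality says that
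\begin{equation}\label{eq:decr}
u_km_k\geq u_{k+1}m_{k+1}\qquad\text{for all }k\geq0.
\end{equation}
Equivalently, $m_{k-1}-m_k\geq r^{k-1}m_k/u_{k-1}$ for $k\geq1$. This gives the second inequality in \eqref{eq:key}.

For the first one, put $[k]:=u_k-c$ and $t_k:=r^{k+1}[k]/u_k^2$. We have
\[
r[k]-[k-1]=(1+r)r^{k-1}-1\leq 2r^{k-1}-1,\qquad \frac{u_k^2}{u_{k-1}^2}\geq1+\frac{2r^{k-1}}{u_{k-1}} .
\]
Therefore
\[
\frac{u_k^2}{r^k}(t_k-t_{k-1})\leq 2r^{k-1}-1-\frac{2r^{k-1}[k-1]}{u_{k-1}}=\frac{2c\,r^{k-1}}{u_{k-1}}-1 .
\]
Multiply by $r^km_k^2$ and sum by parts, using $t_0=0$ and \eqref{eq:decr}:
\[
2c\sum_{k\geq1}\frac{r^{2k-1}m_k^2}{u_{k-1}}-A_*\;\geq\;\sum_{k\geq1}t_k\big((u_km_k)^2-(u_{k+1}m_{k+1})^2\big)\;\geq\;0.\qedhere
\]
\end{proof}

\subsection{The matrix \texorpdfstring{$\K$}{K}}\label{sec:K}

For $k\geq0$, define
\[
\psi_k:=\P(\tau_k=\infty)=\E[1-\gamma^k],\qquad \pi_k:=\psi_{k+1}-\psi_k=\E[\beta\gamma^k]>0,
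\]
with $\tau_0:=0$. For a sequence $a=(a_k)_{k\geq1}$ of at most linear growth, let $\hat a(s):=\sum_{l\geq1}a_le^{-s}s^l/l!$. In particular $\hat\psi=1-\phi$, where $\phi(s):=\E[e^{-s\beta}]$. Let $T_k$ be a sum of $k$ independent exponential variables of rate $\rho$, independent of everything else. By \eqref{eq:rec}, $\gamma^k=\E[e^{-T_kC}\mid C]$, so that
\begin{equation}\label{eq:fixed}
\psi_k=\E\big[1-f(1-\hat\psi(T_k))\big],\qquad k\geq1.
\end{equation}
This is the survival equation for the branching Markov chain of edge local times, which is used in \cite{AdR} for the present walk and in \cite{BCCLS} for the TBRW. Its linearization is the positive matrix
\[
(\K a)_k:=\E\big[f'(\phi(T_k))\,\hat a(T_k)\big].
\]
The entries of $\K$ satisfy
\[
\frac{r^k}{k}\,\K_{k,l}=\int_0^\infty\frac{s^{k+l-1}}{k!\,l!}\,e^{-(1+\rho)s}f'(\phi(s))\,ds .
\]
Hence $\K$ and $\Gr:=\sum_{n\geq0}\K^n$ are symmetric for the pairing
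\[
\langle a,a'\rangle:=\sum_{k\geq1}\frac{r^k}{k}\,a_ka'_k .
\]

Now let $\tilde\nu\succ\nu$ be a different law with finite mean and generating function $\tilde f$. Then
\begin{equation}\label{eq:g}
f(y)-\tilde f(y)=(1-y)g(y),\qquad g(y):=\sum_{j\geq0}\big(\tilde\nu((j,\infty))-\nu((j,\infty))\big)y^j ,
\end{equation}
and $g$ is positive and non-decreasing on $(0,1]$. For $t\in[0,1]$, put $\nu^t:=(1-t)\nu+t\tilde\nu$. All the objects defined above, except $g$, are now attached to $\nu^t$. We usually omit $t$, and a dot denotes differentiation in $t$.

\begin{lemma}\label{lem:derivative}
The operator $\Gr$ is bounded on $\ell^\infty$. The map $t\mapsto\psi$ is differentiable in $\ell^\infty$, and
\[
\dot\psi=\Gr b,\qquad\text{where } b_k:=\E\big[g(\phi(T_k))\,\hat\psi(T_k)\big]>0 .
\]
\end{lemma}

\begin{proof}
The quantity $1-f(y)-(1-y)f'(y)$ is the probability that a binomial variable with parameters $\xi$ and $1-y$ is at least $2$. A monotone coupling of the trees shows that $\psi^t$ is non-decreasing in $t$. So \eqref{eq:fixed} gives, for all $k\geq 1$ and all $t$,
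\[
\psi^t_k-(\K_t\psi^t)_k\;\geq\;\nu([2,\infty))\,\E\big[\hat\psi^0(T_1)^2\big]=:\eta>0 .
\]
Applying $\K_t^n$ and summing over $n$ yields $\Gr_t\mathbf 1\leq1/\eta$.

Let $\Delta:=\psi^{t'}-\psi^t$. If $t'>t$, then \eqref{eq:fixed} and the convexity of $f_t$ give $0\leq\Delta\leq(t'-t)\mathbf 1+\K_t\Delta$. Iterating, $\|\Delta\|_\infty\leq|t'-t|/\eta$. Now fix $t$ and let $t'\to t$ from either side. Since $f_t'$ and $f-\tilde f$ are uniformly continuous on $[0,1]$, \eqref{eq:fixed} gives $\Delta=(t'-t)b+\K_t\Delta+o(t'-t)$ in $\ell^\infty$. The result follows.
\end{proof}

By \eqref{eq:z}, $z=(1-\gamma)/(1-r\gamma)$. This function of $\gamma$ is analytic in the disc of radius $\rho$ and vanishes at $1$. So each $M_k$ with $k\geq1$ is a bounded linear functional of $\psi$, and is differentiable in $t$. For $t'>t$, the monotone coupling gives $0\leq M_k^{t'}-M_k^t\leq k(M_1^{t'}-M_1^t)$. Hence $\dot M_k\geq0$, and the series in \eqref{eq:AB} can be differentiated term by term.

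\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

There is nothing to prove in \eqref{eq:main} if $v(\rho,\nu)=0$. We assume that $v(\rho,\nu)>0$ and show that $v(\rho,\tilde\nu)>v(\rho,\nu)$.

\subsection{The case \texorpdfstring{$\rho>1$}{rho>1}}

We keep the notation of Sections \ref{sec:moments} and \ref{sec:K}, and fix $t\in[0,1]$. The dead ends enter the speed through the last term of \eqref{eq:ABstar}. The following estimate controls that term, and is not needed for trees without leaves.

\begin{proposition}\label{prop:response}
We have $\displaystyle\sum_{k\geq1}r^km_k\dot M_k\geq\frac{A_*}{2m_1}\,\dot M_1$.
\end{proposition}

We first restate it in terms of $\psi$. Define three positive sequences by
\[
\iota_k:=k,\qquad d_k:=k\pi_{k-1},\qquad w_k:=k(\pi_{k-1}-r\pi_k),\qquad k\geq1 .
\]
Let $h_k(y):=1-\big(\frac{1-y}{1-ry}\big)^k$, so that $\psi_k=\E[h_k(z)]$. For $y\in[0,1]$,
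\begin{equation}\label{eq:expand}
y=(\rho-1)\sum_{k\geq1}r^kh_k(y),\qquad
(1-r)\sum_{k\geq1}r^kM_ky^k=\sum_{k\geq1}r^k(\pi_{k-1}-r\pi_k)h_k(y).
\end{equation}
The first identity is a geometric sum. In the second, both sides equal $\E[\beta\beta'/D]$ when $z$ is frozen at $y$. This follows from \eqref{eq:z} for the left side, and from $1/D=\sum_{k\geq0}r^{k+1}(\gamma\gamma')^k$ for the right side. Integrating \eqref{eq:expand} against the law of $z$ under $\nu^{t'}$, and differentiating at $t'=t$, we obtain
\begin{equation}\label{eq:dots}
\dot M_1=(\rho-1)\langle\iota,\Gr b\rangle>0,\qquad (1-r)(1-q)\sum_{k\geq1}r^km_k\dot M_k=\langle w,\Gr b\rangle .
\end{equation}
Proposition \ref{prop:response} is thus the inequality $R(b)\geq A_*/(2m_1)$, where, for a bounded positive sequence $a$,
\[
R(a):=\frac{\langle w,\Gr a\rangle}{(1-r)(1-q)(\rho-1)\,\langle\iota,\Gr a\rangle}.
\]

We will use one exact identity twice. We have $\hat d(s)=-s\phi'(s)$, so $f'(\phi(s))\hat d(s)=\E[sCe^{-sC}]$. Taking $s=T_k$ and averaging gives
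\begin{equation}\label{eq:Kd}
(\K d)_k=\E\Big[\frac{kC\rho^k}{(\rho+C)^{k+1}}\Big]=k\pi_k .
\end{equation}

Let $b^\circ_k:=\E[\hat\psi(T_k)]$. This is the sequence $b$ for $g=1$, which corresponds to moving mass of the offspring law from $0$ to $1$.

\begin{lemma}\label{lem:worst}
We have $R(b)\geq R(b^\circ)$.
\end{lemma}

\begin{proof}
For positive sequences, write $a\lr a'$ if $a'_k/a_k$ is non-decreasing in $k$. The matrix $\K$ preserves this order, by the classical total positivity of the Poisson and Gamma kernels \cite{Karlin}. Indeed, $\hat a'(s)/\hat a(s)$ is the average of $a'_l/a_l$ with weights $a_ls^l/l!$, so it is non-decreasing in $s$ by Chebyshev's inequality. In turn, $(\K a')_k/(\K a)_k$ is the average of $\hat a'/\hat a$ with weights $s^{k-1}e^{-\rho s}f'(\phi(s))\hat a(s)\,ds$, so it is non-decreasing in $k$. The same argument gives $b\lr b^\circ$, because $g\circ\phi$ is non-increasing.

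The sequence $\pi_k=\E[\beta\gamma^k]$ is decreasing and log-convex. With \eqref{eq:Kd}, this gives
\[
w\lr d\lr\iota\qquad\text{and}\qquad d\lr\K d .
\]
Also $(\K\iota)_k=rk\,\E[f'(\phi(T_{k+1}))]$, whence $\K\iota\lr\iota$. Consequently, for all $n,n'\geq0$,
\[
\K^nw\;\lr\;\K^nd\;\lr\;\K^{n+n'}d\;\lr\;\K^{n+n'}\iota\;\lr\;\K^{n'}\iota .
\]
The relation $a\lr a'$ means that $a_ka'_l\geq a_la'_k$ for $k<l$, which is bilinear in $(a,a')$. We may therefore sum over $n$ and $n'$ and obtain $\Gr w\lr\Gr\iota$. These two sequences have finite entries, since $w\leq\iota$ and $\langle\Gr\iota,b^\circ\rangle=\langle\iota,\Gr b^\circ\rangle<\infty$.

So $(\Gr w)_k/(\Gr\iota)_k$ and $b_k/b^\circ_k$ are both non-increasing. Chebyshev's inequality, with weights $r^k(\Gr\iota)_kb^\circ_k/k$, gives
\[
\langle\Gr w,b\rangle\,\langle\Gr\iota,b^\circ\rangle\geq\langle\Gr w,b^\circ\rangle\,\langle\Gr\iota,b\rangle .
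\]
The lemma follows from the symmetry of $\Gr$.
\end{proof}

\begin{lemma}\label{lem:leaf}
We have $R(b^\circ)\geq A_*/(2m_1)$.
\end{lemma}

\begin{proof}
We represent $\Gr b^\circ$ by a positive measure, bound its total mass from above, and deduce a lower bound on its normalized moments.

\medskip
\noindent\textbf{Step 1: representation by a measure.}
To a finite measure $\mu$ on $[0,1]$, of mass $|\mu|$, associate the sequence $a^\mu_k:=\int h_k'\,d\mu$. Differentiating \eqref{eq:expand} in $y$ gives
\begin{equation}\label{eq:mass}
|\mu|=(\rho-1)\langle\iota,a^\mu\rangle,\qquad (1-r)(1-q)\sum_{k\geq1}r^km_k\int ky^{k-1}\mu(dy)=\langle w,a^\mu\rangle .
\end{equation}
Let $W$ be a sum of $\hat\xi-1$ independent copies of $\beta$, where $\hat\xi$ has the size-biased offspring law. Then $f'(\phi(s))=f'(1)\,\E[e^{-sW}]$. Define a positive kernel on $[0,1]$ by
\[
\cK F(y):=f'(1)\,\E\big[\Phi_W'(y)\,F(\Phi_W(y))\big].
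\]
For fixed $y$, the sequence $a_k=h_k(y)$ has $\hat a(s)=1-e^{-sh_1(y)}$, and $h_1(y)$ is the escape probability of a vertex with value $y$. By the definition of $\Phi_W$, it follows that
\[
(\K a)_k=f'(1)\,\E\big[h_k(\Phi_W(y))-h_k(\Phi_W(0))\big].
\]
Differentiating in $y$ and integrating against $\mu$, we get $\K a^\mu=a^{\mu\cK}$.

Next, $b^\circ_k=\E[h_k(rz)]$, that is, $b^\circ=a^{\mu_0}$ with $\mu_0(dy):=\P(rz>y)\,dy$. Hence $\Gr b^\circ=a^\mu$, where from now on
\[
\mu:=\sum_{n\geq0}\mu_0\cK^n=\mu_0+\mu\cK .
\]
This measure is finite by \eqref{eq:mass} and Lemma \ref{lem:derivative}. With $X_k:=\int ky^{k-1}\mu(dy)$, we have
\begin{equation}\label{eq:RX}
R(b^\circ)=\sum_{k\geq1}r^km_k\frac{X_k}{X_1},\qquad\text{and}\qquad \int ky^{k-1}\mu_0(dy)=r^kM_k .
\end{equation}

\medskip
\noindent\textbf{Step 2: the total mass.}
By \eqref{eq:Phi}, $\cK$ preserves the class of non-negative non-decreasing functions. So $H:=\sum_{n\geq0}\cK^n1$ is non-decreasing, with values in $[1,\infty]$, and
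\[
X_1=\int H\,d\mu_0=\E\int_0^{rz}H(y)\,dy\leq r\,\E[zH(z)].
\]
Consider the measures
\[
\mu_1(dy):=y(1-ry)\,\P(z\in dy),\qquad \mu_2(dy):=(1-r)y^2\,\P(z\in dy).
\]
Since $z(1-rz)h_k'(z)=k\beta\gamma^{k-1}$ and $(1-r)z^2h_k'(z)=k\beta^2\gamma^{k-1}$, identity \eqref{eq:Kd} shows that $a^{\mu_1}=d$ and $a^{\mu_2}=d-\K d$. By telescoping, $\Gr(d-\K d)\leq d$. In view of \eqref{eq:mass}, this means that
\[
(1-r)\,\E[z^2H(z)]=\sum_{n\geq0}|\mu_2\cK^n|\leq|\mu_1|=M_1-rM_2 .
\]
Chebyshev's inequality for $y\,\P(z\in dy)$ gives $M_2\,\E[zH(z)]\leq M_1\E[z^2H(z)]$. Moreover, $M_1/M_2=m_1/m_2\leq1/m_1=1+1/c$. Altogether,
\[
X_1\leq rM_1\,\frac{1+(1-r)c}{(1-r)c}.
\]
In terms of $\theta:=|\mu\cK|/|\mu|=1-rM_1/X_1$, this reads
\begin{equation}\label{eq:theta}
\theta\leq\frac{1}{1+(1-r)c}.
\end{equation}

\medskip
\noindent\textbf{Step 3: the moments.}
Let $F(y)=ky^{k-1}$. By \eqref{eq:Phi}, $\cK F\geq r^{k-1}F\cdot\cK1$, and both $F$ and $\cK1$ are non-decreasing. Chebyshev's inequality for $\mu$ gives
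\[
X_k=r^kM_k+\int\cK F\,d\mu\geq r^kM_k+\theta r^{k-1}X_k .
\]
Since $X_1=rM_1/(1-\theta)$, we deduce that
\[
\frac{X_k}{X_1}\geq r^{k-1}\,\frac{m_k}{m_1}\,\frac{1-\theta}{1-\theta r^{k-1}}\geq r^{k-1}\,\frac{m_k}{m_1}\,\frac{c}{u_{k-1}} .
\]
The last step uses \eqref{eq:theta} and the fact that $(1-\theta)/(1-\theta r^{k-1})$ is non-increasing in $\theta$. By \eqref{eq:RX} and Lemma \ref{lem:moments},
\[
R(b^\circ)\geq\frac{c}{m_1}\sum_{k\geq1}\frac{r^{2k-1}m_k^2}{u_{k-1}}\geq\frac{A_*}{2m_1}.\qedhere
\]
\end{proof}

Lemmas \ref{lem:worst} and \ref{lem:leaf} together prove Proposition \ref{prop:response}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\rho>1$]
By \eqref{eq:AB}, it is enough to show that $\frac BA\dot A-\dot B>0$ for every $t$. We have
\begin{align*}
\dot A&=2(1-q)\sum_{k\geq1}r^km_k\dot M_k,\\
\dot B&=qr\dot M_1+(1-q)\sum_{k\geq1}r^k(m_{k-1}-2m_k+rm_{k+1})\dot M_k .
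\end{align*}
With \eqref{eq:ABstar}, this gives
\begin{align*}
\frac BA\dot A-\dot B={}&(1-q)\sum_{k\geq1}r^k\Big[\Big(1+\frac{2B_*}{A_*}\Big)m_k-m_{k-1}+(m_k-rm_{k+1})\Big]\dot M_k\\
&+qr\Big[\frac{2m_1}{A_*}\sum_{k\geq1}r^km_k\dot M_k-\dot M_1\Big].
\end{align*}
The second line is non-negative by Proposition \ref{prop:response}. For the first line, Lemma \ref{lem:moments} gives $1+2B_*/A_*\geq1/m_1$, and Chebyshev's inequality gives $m_k\geq m_1m_{k-1}$. The $k$-th bracket is therefore at least $m_k-rm_{k+1}>0$. Finally, $\dot M_k\geq0$ for all $k$, and $\dot M_1>0$ by \eqref{eq:dots}.
\end{proof}

\subsection{The case \texorpdfstring{$\rho=1$}{rho=1}}

By symmetry, $\E[\beta_0/\Sigma\mid\xi=k]=(1-q^{k+1})/(k+1)$. So \eqref{eq:aidekon} reduces to the formula of \cite{LPP95}, which we write as
\begin{equation}\label{eq:srw}
(1-q^2)\,v=2\int_q^1(y-f(y))\,dy .
\end{equation}
Consider again the laws $\nu^t$ and the function $g$ of \eqref{eq:g}. Since $f'(q)<1$, the extinction probability is differentiable in $t$, with $\dot q=-(1-q)g(q)/(1-f'(q))$. By convexity, $y-f(y)\leq(1-f'(q))(y-q)$, so that
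\[
v\leq(1-f'(q))\,\frac{1-q}{1+q}.
\]
Differentiating \eqref{eq:srw} and using this bound, we find
\[
(1-q^2)\,\dot v=2\int_q^1(1-y)g(y)\,dy+2qv\dot q\;\geq\;2\int_q^1(1-y)\Big(g(y)-\frac{2q}{1+q}\,g(q)\Big)dy .
\]
The right side is positive, because $g$ is positive and non-decreasing on $(0,1]$ and $q<1$. \qed

\subsection{The case \texorpdfstring{$\rho<1$}{rho<1}}

Assume that $\nu\prec\tilde\nu$ and $\nu^*\prec\tilde\nu^*$. Then $\tilde q\leq q$ and $\tilde f'(\tilde q)=\tilde\nu^*(1)\leq\nu^*(1)=f'(q)$, so $v(\rho,\tilde\nu)>0$ by \eqref{eq:positive}. In \eqref{eq:speed}, we separate the event $\{\beta=0\}$ and use $\beta\beta'+\gamma\beta'+\beta\gamma'=D+1-\rho$. This gives
\begin{equation}\label{eq:small}
\frac{1}{v}\;\E^*\Big[\frac{\beta\beta'}{D}\Big]=\E^*\Big[1+\frac{1-\rho}{\rho-\gamma\gamma'}\Big]+\frac{2q}{1-q}\,\E^*\Big[1+\frac{1-\rho}{\rho-\gamma}\Big].
\end{equation}
On $[0,\rho)^2$, both integrands on the right are non-decreasing in $\gamma$ and $\gamma'$. The integrand on the left is strictly decreasing in each variable, since its derivative in $\gamma$ is $-\beta'(\rho-\gamma')/D^2$. Coupling the two backbones so that $\tilde\gamma\leq\gamma$ yields \eqref{eq:main}.

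The inequality is strict. Indeed, if $q>0$, then $\tilde f(q)<q$ by \eqref{eq:g}, so $\tilde q<q$. If $q=0$, then in the coupling the second root has more children than the first with positive probability, and on this event $\tilde\gamma<\gamma$.

For the last assertion of the theorem, choose $\epsilon>0$ with $1-2\epsilon>\rho$, and set
\[
\nu:=(1-\epsilon)\delta_0+\epsilon\delta_L,\qquad\tilde\nu:=\epsilon\delta_0+(1-2\epsilon)\delta_1+\epsilon\delta_L .
\]
For $L$ large, $q\leq1-\epsilon/2$ and $f'(q)=\epsilon Lq^{L-1}<\rho$, whereas $\tilde f'(\tilde q)\geq1-2\epsilon>\rho$. We conclude with \eqref{eq:positive}. \qed

\begin{proof}[Proof of Corollary \ref{cor:perco}]
The laws $\nu_p$ are distinct and stochastically increasing in $p$, which settles the case $\rho\geq1$. Let $q_p$ be the extinction probability for $\nu_p$, and note that $p(1-q_p)$ increases with $p$. If $\nu=\delta_k$, then $\nu_p^*$ is the binomial law with parameters $k$ and $p(1-q_p)$, conditioned to be positive. If $\nu$ is a Poisson law, then $\nu_p^*$ is the Poisson law with mean $\bar\nu p(1-q_p)$, conditioned to be positive. Both families have monotone likelihood ratio, hence are stochastically increasing. So Theorem \ref{thm:main} also applies for $\rho<1$.
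\end{proof}

\section{The speed of the TBRW}\label{sec:tbrw}

In this section, $(S_n,\T_n)$ is the TBRW. It starts from a single vertex $o$ with a loop. At each time $n$, it attaches an independent number $\xi_n$ of leaves to $S_n$, and then makes one $\rho$-biased step. We fix $\rho<1$, and the positive constants $c_1,c_2,\ldots$ depend only on $\rho$.

We use two facts from \cite{BCCLS}, valid when the law of $\xi_n$ has a finite positive mean.
\begin{itemize}
\item Both $|S_n|/n$ and $|\T_n|/n$ converge a.s.\ to the constant $\vtb>0$, where $|\T_n|$ is the height of $\T_n$ \cite[Theorem 1.3]{BCCLS}.
\item The walk can be built from i.i.d.\ urns, one for each potential vertex $x$. The urn at $x$ lists the successive exits from $x$, with colour $0$ for the father and colour $i$ for the $i$-th child. Each colour is drawn infinitely often \cite[Proposition 2.2 and Lemma 2.5]{BCCLS}.
\end{itemize}

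\subsection{A lower bound for Bernoulli laws}

\begin{lemma}\label{lem:lower}
For $0<p\leq1/8$, we have $\vtb(\rho,\mathrm{Ber}(p))\geq c_1p$.
\end{lemma}

\begin{proof}
Let $J:=\min\{k:\tau_k=\infty\}$. We first estimate the law of $J$ by following the ray of first children. Set $Z_0=k$. Let $Z_{i+1}$ be the number of draws of colour $1$ before the $Z_i$-th draw of colour $0$, in the urn at height $i$ on this ray. If $\tau_k<\infty$, then the $Z_i$ are the edge local times along the ray at time $\tau_k$, so they eventually vanish.

Choose $\delta>0$ with $(1-\delta)/\rho>1+\delta$, and suppose that $Z_i=l$. With probability at least $1-(1-p)^{\delta l}$, colour $1$ enters the urn after at most $\delta l$ draws. Given this, $Z_{i+1}$ dominates a sum of $\lceil(1-\delta)l\rceil$ independent geometric variables with mean $1/\rho$. By Chernoff's bound, $Z_{i+1}\geq(1+\delta)l$ thus has probability at least $(1-e^{-c_2pl})^2$. Therefore
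\[
\P(J\leq k)\geq\prod_{i\geq0}\big(1-e^{-c_2pk(1+\delta)^i}\big)^2 .
\]
With $k_0:=\lfloor1/(4p)\rfloor$, it follows that
\begin{equation}\label{eq:J}
\P(J\leq k_0)\geq c_3,\qquad \E[J]\leq1+2\sum_{i\geq0}\sum_{k\geq1}e^{-c_2pk(1+\delta)^i}\leq\frac{c_4}{p}.
\end{equation}

For a potential vertex $x\neq o$, let $J_x$ be the copy of $J$ computed from the urns in the subtree of $x$. Let $I_x$ be the number of entrances into $x$ made by the walk when it is modified so as to return to $x^0$ immediately each time. The variable $I_x$ depends only on the other urns, so it is independent of $J_x$. The true walk enters $x$ from its father $\min(I_x,J_x)$ times, and it ends up in the subtree of $x$ if $J_x\leq I_x$. The latter happens for at most one vertex of each height. So, for every $j\geq1$,
\begin{equation}\label{eq:I}
\sum_{|x|=j}\P(I_x\geq k_0)\leq\frac{1}{\P(J\leq k_0)}.
\end{equation}

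The loop is crossed fewer than $J$ times. Counting the first $n$ steps edge by edge, we get
\[
n\leq J+2k_0\,\sharp\T_n+2\sum_{1\leq|x|\leq|\T_n|}J_x\ind{I_x\geq k_0}.
\]
Almost surely, $\sharp\T_n\sim pn$ and $|\T_n|\leq2\vtb n$ for large $n$. Since $2k_0p\leq1/2$, we obtain
\[
\frac12\leq\liminf_{n\to\infty}\frac2n\sum_{1\leq|x|\leq2\vtb n}J_x\ind{I_x\geq k_0}\qquad\text{a.s.}
\]
Fatou's lemma, \eqref{eq:J} and \eqref{eq:I} now give $1/2\leq4\vtb\,c_4/(c_3p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tbrw}}

Take $\nu:=\mathrm{Ber}(p)$ and $\tilde\nu:=(1-\epsilon)\nu+\epsilon\delta_L$ with $L\geq2$, so that $\nu\prec\tilde\nu$. We bound $\vtb(\rho,\tilde\nu)$ from above.

Let $n_1<n_2<\cdots$ be the times at which a batch of $L$ leaves is attached. The gap $\ell_i:=n_{i+1}-n_i$ is geometric with mean $1/\epsilon$, and is independent of the past at time $n_i$. Put
\[
Y_i:=\max_{n_i\leq n\leq n_{i+1}}|S_n|-|S_{n_i}|\in[0,\ell_i],\qquad\text{so that}\qquad |S_n|\leq n_1+\sum_{i:\,n_i\leq n}Y_i .
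\]
Suppose that the batch at time $n_i$ is the $j$-th batch received by $x=S_{n_i}$. Call $i$ \emph{good} if $x$ has been visited at most $j\sqrt L$ times up to time $n_i$, and \emph{bad} otherwise. A vertex visited $l$ times accounts for at most $l/\sqrt L$ bad indices. So at most $(n+1)/\sqrt L$ indices with $n_i\leq n$ are bad.

Let $i$ be good, and condition on the past and on $\ell_i=\ell$. Until time $n_{i+1}$, the further additions have law $\mathrm{Ber}(p)$. During this period, $x$ has at least $jL$ children, of which at most $j\sqrt L+\ell$ have been visited. Each step from $x$ therefore leads to an unvisited leaf, except with probability at most $(\ell+2)/\sqrt L$.

An excursion from $x$ into an unvisited leaf can reach height $|x|+4$ only by creating three leaves before it returns to $x$. On a fixed subtree with at most three vertices, the mean time to return to $x$ is at most $c_5$, from any starting point. So each of these three creations has conditional probability at most $c_5p$. A union bound over the $\ell$ steps shows that, for good $i$,
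\[
\E[Y_i\mid\text{past}]\leq3+\E\Big[\ell_i^2\Big((c_5p)^3+\frac{\ell_i+2}{\sqrt L}\Big)\Big].
\]
For bad $i$, we use $\E[Y_i\mid\text{past}]\leq1/\epsilon$. The mean number of indices with $n_i\leq n$ is $\epsilon(n+1)$, and $\E[\ell_i^2]\leq2/\epsilon^2$. Hence
\[
\vtb(\rho,\tilde\nu)=\lim_{n\to\infty}\frac{\E|S_n|}{n}\leq3\epsilon+\frac{2(c_5p)^3}{\epsilon}+\frac{C_\epsilon}{\sqrt L},
\]
where $C_\epsilon$ depends only on $\epsilon$. Choosing $\epsilon=p^{3/2}$ and then $L$ large gives $\vtb(\rho,\tilde\nu)\leq c_6\,p^{3/2}$. Together with Lemma \ref{lem:lower}, this proves the theorem when $p$ is small enough. \qed

\begin{thebibliography}{99}

\bibitem{Aidekon}
E.~A\"id\'ekon. Speed of the biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields}, 159:597--617, 2014.

\bibitem{AdR}
E.~A\"id\'ekon and L.~de Raph\'elis. Scaling limit of the recurrent biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields}, 169:643--666, 2017.

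\bibitem{AlvesRibeiro}
C.~Alves and R.~Ribeiro. Exponential bounds and analyticity for the Tree Builder Random Walk. arXiv:2603.28578, 2026.

\bibitem{BFS}
G.~Ben Arous, A.~Fribergh and V.~Sidoravicius. Lyons--Pemantle--Peres monotonicity problem for high biases. \emph{Comm. Pure Appl. Math.}, 67:519--530, 2014.

\bibitem{BCCLS}
A.~Blanc-Renaudie, C.~Cazaux, G.~Conchon-Kerjan, T.~Lions and A.~Singh. A phase transition for the biased tree-builder random walk. arXiv:2412.20852, 2024.

\bibitem{CZ}
D.~Chen and F.~Zhang. On the monotonicity of the speed of random walks on a percolation cluster of trees. \emph{Acta Math. Sin. (Engl. Ser.)}, 23:1949--1954, 2007.

\bibitem{FIORR}
D.~Figueiredo, G.~Iacobelli, R.~Oliveira, B.~Reed and R.~Ribeiro. On a random walk that grows its own tree. \emph{Electron. J. Probab.}, 26, 2021.

\bibitem{IRVZ}
G.~Iacobelli, R.~Ribeiro, G.~Valle and L.~Zuazn\'abar. Tree builder random walk: recurrence, transience and ballisticity. \emph{Bernoulli}, 28:150--180, 2022.

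\bibitem{Karlin}
S.~Karlin. \emph{Total Positivity}, Vol.~I. Stanford University Press, 1968.

\bibitem{Lin}
S.~Lin. Harmonic measure for biased random walk in a supercritical Galton--Watson tree. \emph{Bernoulli}, 25:3652--3672, 2019.

\bibitem{Lyons}
R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 18:931--958, 1990.

\bibitem{LPP95}
R.~Lyons, R.~Pemantle and Y.~Peres. Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. \emph{Ergodic Theory Dynam. Systems}, 15:593--619, 1995.

\bibitem{LPP96}
R.~Lyons, R.~Pemantle and Y.~Peres. Biased random walks on Galton--Watson trees. \emph{Probab. Theory Related Fields}, 106:249--264, 1996.

\bibitem{LP}
R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MSZ}
B.~Mehrdad, S.~Sen and L.~Zhu. The speed of a biased walk on a Galton--Watson tree without leaves is monotonic with respect to progeny distributions for high values of bias. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:304--318, 2015.

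\bibitem{Rousselin}
P.~Rousselin. Invariant measures, Hausdorff dimension and dimension drop of some harmonic measures on Galton--Watson trees. \emph{Electron. J. Probab.}, 23, 2018.

\bibitem{SWX}
H.~Song, L.~Wang and K.~Xiang. Monotonicity of the speed for biased random walk on Galton--Watson tree. arXiv:1610.08151, 2016.

\end{thebibliography}
\end{document}
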